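# The essence of the auxiliary function in the homotopy analysis method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu explained the parameter $h$ of Liao's homotopy analysis method as a shift of the expansion point of a Taylor series. We show that this explanation is exact only for simple fractions. We replace it by one that covers the full method, including the auxiliary function $H$. For a semilinear problem, the homotopy series converges stably for some $h$ and $H$ if and only if the solution can be reached from the initial guess by switching the nonlinearity on monotonically, through nondegenerate real solutions. In particular, an exponential $H$ gives convergence for every analytic semilinear initial value problem, on any compact interval of existence, and for every monotone analytic semilinear elliptic problem. No smallness is assumed. For autonomous equations with solutions bounded in a strip, we find the optimal convergence factor. For the Blasius boundary value problem, we obtain a homotopy series that converges uniformly on the half-line.

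## 1. Introduction

Liao [1,2] developed the homotopy analysis method to obtain series solutions of a nonlinear equation $N(u)=0$. One chooses a linear operator $L$, an initial guess $u_0$ satisfying the side conditions, a parameter $h$ and an auxiliary function $H$. One then solves

$$(1-q)L(\varphi-u_0)=q\,h\,H\,N(\varphi) \tag{1}$$

by a power series $\varphi=\sum_{m\ge0}u_mq^m$. Each $u_m$ with $m\ge1$ solves a linear problem with homogeneous side conditions. The *homotopy series* is $\sum u_m$, and the method assumes that the choices can be made so that it converges. In the simplest case, its partial sums for a function $\sum c_nt^n$ are the generalized Taylor sums

$$c_0+\sum_{n=1}^m\mu_{m,n}(h)c_nt^n,\qquad \mu_{m,n}(h)=(-h)^n\sum_{k=0}^{m-n}\binom{n-1+k}{k}(1+h)^k. \tag{2}$$

Liu [3] proved that the generalized Taylor series of $1/(1+t)$ is its Taylor series at $-1-1/h$, and concluded that $h$ moves the expansion point in general. Van Gorder [4] gave examples with other base functions that fall outside this description, but accepted it for power series. Liao [5] related (2) to the Euler transform, whose convergence region is classical [6]. Xu [7] derived (1) from perturbation theory and discussed continuation along $0\le q\le1$. Such continuation does not control the radius of convergence in $q$.

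The general convergence results known to us are conditional. If the series converges, its sum is a solution [1], and it converges if $\|u_{m+1}\|\le\rho\|u_m\|$ with $\rho<1$ [8,9]. Another sufficient condition, for semidiscrete polynomial systems, is given in [10]. The function $H$, often an exponential, is usually selected by heuristic rules concerning the base functions [1,2,11]. These results leave open when the assumption on which the method rests is true.

In this paper we answer that question for semilinear problems. Put

$$a=-hH,\qquad v=\varphi-u_0,\qquad G(v)=N(u_0+v)-Lv.$$

Then (1) becomes

$$Lv+\varepsilon(q)G(v)=0,\qquad \varepsilon(q)=\frac{qa}{1-q+qa}. \tag{3}$$

Our key observation is that, for a steep $H$, the weight $\varepsilon(q)$ is close to the indicator function of a region, *uniformly on the complex disc* $|q|\le1$. The complex problems that decide convergence are therefore small perturbations of real ones.

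Section 2 treats a simple example, Section 3 proves the general criterion, and Section 4 treats the Blasius equation.

## 2. A simple example analysed in detail

Consider $u'=F(u)$ with $F$ real analytic. Take $L=d/dt$ and the constant guess $u_0=u(0)$. Equation (3) reads $\varphi_t=\varepsilon F(\varphi)$, so for small $q$

$$\varphi(t;q)=u(\tau(t,q)),\qquad \tau(t,q)=\int_0^t\frac{qa(x)}{1-q+qa(x)}\,dx. \tag{4}$$

Thus $h$ and $H$ produce a complex change of time. For $H=1$ we have $\tau=-hqt/(1-(1+h)q)$, and expanding the powers of $\tau$ gives (2).

We first decide when this is a shift of the expansion point. For $f=\sum c_nt^n$, Liu's example uses the sums

$$P_m(t)=\sum_{n=0}^m\mu_{m+1,n+1}(h)c_nt^n.$$

The sums (2) are $c_0+tP_{m-1}$, with $P_{m-1}$ formed for $(f-c_0)/t$.

**Proposition 1.** *Let $h\ne0,-1$ and $f\ne0$. The $P_m$ are the partial sums of a power series in $t-t_1$ if and only if $f=c_0/(1-t/\xi)$ and $t_1=\xi(1+1/h)$ for some $\xi\neq0$.*

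*Proof.* With $P_{-1}=0$,

$$P_m-P_{m-1}=\sum_{n=0}^m\binom mn(-h)^{n+1}(1+h)^{m-n}c_nt^n .$$

This equals $b_m(t-t_1)^m$ exactly when

$$(-h)^{n+1}(1+h)^{m-n}c_n=b_m(-t_1)^{m-n}\qquad(0\le n\le m).$$

If $t_1=0$, these equations force $f=0$. Otherwise the equation with $n=0$ determines $b_m$, and the others become $c_n=c_0\big((1+h)/(ht_1)\big)^n$. ∎

The parameter $h$ alone cannot guarantee convergence. Take $u=\tanh(t-1)$, which solves $u'=1-u^2$ and has a pole at $\xi=1+i\pi/2$. Let $H=1$ and $h<0$. The values of

$$t/\tau-1=(1-q)/(|h|q),\qquad 0<|q|<1,$$

cover the right half-plane. Hence (4) has a pole in the unit disc whenever $\operatorname{Re}(t/\xi)>1$. So for $t>1+\pi^2/4$ the series diverges for every $h<0$.

The auxiliary function removes this obstruction. Fix $d,T>0$. Let $\mathcal U$ be the class of functions $u$ that are holomorphic with $|u|\le1$ in $|\operatorname{Im}t|<d$, are real on the real axis, and solve some equation $u'=F(u)$ with $F$ real analytic near $u([0,T])$.

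**Theorem 1.** *Put $K=\pi/(2d)$ and $r=\tanh(KT/2)$. With $H=e^{-Kt}$ and $h=-(1+r)$, the homotopy series of every $u\in\mathcal U$ converges to $u$ on $[0,T]$, and $|u_m(t)|\le r^m$ there.*

*This factor is optimal. If some $h<0$ and some continuous $H>0$ give $|u_m(T)|\le C\rho^m$ for all $m$ and all $u\in\mathcal U$, then $\rho\ge r$.*

*Proof.* We have $a(0)=1+r$ and $a(T)=1-r$. Integration in (4) gives

$$\tau(t,q)=\frac1K\log\frac{1+z}{1-cz},\qquad z=rq,\quad c=\frac{1-a(t)}r\in[-1,1].$$

For $|z|<1$,

$$\operatorname{Re}\,(1+z)(1-c\bar z)\ge(1-|z|)(1+c|z|)>0.$$

Hence $|\operatorname{Im}\tau|<d$. So $\varphi$ is holomorphic and bounded by $1$ for $|q|<1/r$. Cauchy's estimate and $\tau(t,1)=t$ prove the first assertion.

For the second, we may assume $0<\rho<1$. Put $\theta(t)=\tanh(Kt/2)$. For $n\ge1$, the function $u=(\theta+\theta^n)/2$ has $u'>0$ on $[0,T]$, so it belongs to $\mathcal U$ with $F=u'\circ u^{-1}$.

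Let $g(q)=\theta(\tau(T,q))$, which is analytic along $[0,1]$. The case $n=1$ shows that $g$ extends holomorphically to $|q|<1/\rho$. The other cases give $|g+g^n|\le2C/(1-\rho|q|)$ for all $n$, which forces $|g|\le1$. Since $g(0)=0$ and $g(1)=r$, Schwarz's lemma gives $r\le\rho$. ∎

For $u=\tanh(t-1)$ we may take $d=\pi/4$. Then $H=e^{-2t}$ gives the factor $\tanh T$ on any interval $[0,T]$. Mapping a strip onto a disc to obtain a global series is an idea of Poincaré [12]. Theorem 1 shows that the auxiliary function realizes this map.

## 3. The general conclusion

Formula (4) is not available for nonautonomous equations or boundary value problems, so we work with (3). Let $\Omega\subset\mathbb R^n$ be bounded and open. Let $Y=L^p(\Omega)$ with $1<p<\infty$, where vector values are allowed, and let $X$ be a real Banach space of functions on $\Omega$. We use the same letters for the complexified spaces, and assume the following.

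**(A1)** For $y\in Y$, the problem $Lv=y$ with homogeneous side conditions has a unique solution $v=Sy$, and $S:Y\to X$ is compact.

**(A2)** $G$ is a real analytic map from $X$ to $Y$, that is, it extends holomorphically to a complex neighbourhood of the real space $X$.

These are the usual conditions for a semilinear problem. Typically $L$ has order $k$, $X=C^{k-1}(\overline\Omega)$, $p$ is large, and $N(u)-Lu$ is an analytic function of the derivatives of order less than $k$.

For a bounded weight $w$ on $\Omega$, consider

$$v+S(wG(v))=0. \tag{5}$$

For $w=0$ the solution is $v=0$, and for $w=1$ the equation is $N(u_0+v)=0$. A solution is *nondegenerate* if $I+SwG'(v)$ is injective. By (3), the $u_m$ with $m\ge1$ are the Taylor coefficients at $q=0$ of the local solution of (5) with $w=\varepsilon(q)$.

A *monotone path from $u_0$ to $u$* is a real family $(v_s,w_s)$, $0\le s\le1$, continuous in $X\times L^1(\Omega)$, such that:

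- $w_s$ is nondecreasing in $s$, with $w_0=0$ and $w_1=1$;
- $v_s$ is a nondegenerate solution of (5) with $w=w_s$, and $u=u_0+v_1$.

The homotopy series *converges stably* to $u$ if it converges to $u$ and the homotopy series of the equations $N=y$ converge in $X$, uniformly for $y$ in some complex ball about $0\in Y$. These series are formed with the same $L,u_0,h,H$.

**Theorem 2.** *Under (A1) and (A2), the following are equivalent for a solution $u$.*

*(a) For some $h<0$ and some measurable $H$ lying between two positive constants, the homotopy series converges stably to $u$.*

*(b) There is a monotone path from $u_0$ to $u$.*

*(c) There is a polynomial $H$, positive on $\overline\Omega$, such that for every $h\in[-1,0)$ the homotopy series converges stably to $u$, with $\|u_m\|_X\le C\rho^m$ for $m\geq1$ and some $\rho=\rho(h)<1$.*

*If the path in (b) has $w_s=\mathbf 1_{\{\psi<s\}}$ with $\psi:\Omega\to[0,1]$, the conclusion of (c) also holds with $H=e^{-K\psi}$ for every sufficiently large $K$.*

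We need two lemmas. The first gives the meaning of $h$ and $H$.

**Lemma 1.** *Let $-1\le h<0$, $\psi\ge0$, $K>0$ and $H=e^{-K\psi}$. Define the continuous function*

$$s(q)=\max\Big\{0,\ \frac1K\log\frac{|hq|}{|1-q|}\Big\}\in[0,\infty],\qquad |q|\le1.$$

*Then, for all complex $|q|\le1$,*

$$|\varepsilon(q)|\le1,\qquad \big|\varepsilon(q)-\mathbf 1_{\{\psi<s(q)\}}\big|\le2e^{-K|\psi-s(q)|}. \tag{6}$$

*Proof.* Put $D=1-q(1-a)$. Since $0<a\le1$, we have $|D|\ge a$. Hence $|\varepsilon|\le1$ and $|1-\varepsilon|=|1-q|/|D|\le2$. For $q\ne0,1$,

$$\frac{|\varepsilon|}{|1-\varepsilon|}=\frac{|hq|}{|1-q|}e^{-K\psi}\le e^{K(s-\psi)},$$

with equality if $s>0$. Thus $|\varepsilon|\le2e^{K(s-\psi)}$ where $\psi\ge s$, and $|1-\varepsilon|\le e^{K(\psi-s)}$ where $\psi<s$. The cases $q=0,1$ are immediate. ∎

The second lemma is a version of the standard perturbation argument for collectively compact operators [13].

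**Lemma 2.** *Let $X$ be a complex Banach space and $\mathcal W$ a metric space. Let $(v_s,w_s)$ be a continuous path in $X\times\mathcal W$, parametrized by a compact interval. Let $\Phi(v,w)$ be a continuous map, holomorphic in $v$, from a neighbourhood of the path into a compact subset of $X$. Suppose that $\Phi(v_s,w_s)=v_s$ and that $I-\Phi_v(v_s,w_s)$ is injective for every $s$.*

*Then there are $\delta,\gamma,C>0$ with the following property. If $\operatorname{dist}(w,w_s)<\gamma$, then $\Phi(\cdot,w)$ is defined on the ball $\|v-v_s\|\le\delta$ and has exactly one fixed point there. This point satisfies $\|v-v_s\|\le\delta/2$ and $\|(I-\Phi_v(v,w))^{-1}\|\le C$.*

*Proof.* On a smaller uniform neighbourhood of the path, Cauchy's formula shows three things: $\Phi_{vv}$ is bounded, $\Phi_v(v,w)z$ is jointly continuous, and its values for $\|z\|\le1$ lie in one compact set.

We claim that, for some $c,\gamma>0$,

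$$\|z-\Phi_v(v_s,w)z\|\ge c\|z\|\quad\text{whenever }\operatorname{dist}(w,w_s)<\gamma.$$

Otherwise there are $s_j\to s$, $w_j\to w_s$ and unit vectors $z_j$ with $z_j-\Phi_v(v_{s_j},w_j)z_j\to0$. By compactness, a subsequence of $z_j$ converges to a unit vector in the kernel of $I-\Phi_v(v_s,w_s)$, a contradiction. By the Fredholm alternative, $A=I-\Phi_v(v_s,w)$ is invertible and $\|A^{-1}\|\le1/c$.

Choose $\delta$ so that $\|\Phi_v(v,w)-\Phi_v(v_s,w)\|\le c/2$ on the ball. Then decrease $\gamma$ so that $\|\Phi(v_s,w)-v_s\|\le c\delta/4$. The map

$$v\mapsto v-A^{-1}(v-\Phi(v,w))$$

has Lipschitz constant at most $1/2$ on the ball and moves its centre by at most $\delta/4$. The contraction principle gives the result, with $C=2/c$. ∎

*Proof of Theorem 2.* Clearly (c) implies (a).

**(b) implies (c).** *Step 1: the perturbation radius.* Let $\mathcal W$ be the closed unit ball of complex $L^\infty(\Omega)$. Its weak-* topology is given by the metric

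$$\operatorname{dist}(w,w')=\sum_{j\ge1}2^{-j}\Big|\int_\Omega(w-w')g_j\Big|\le\|w-w'\|_{L^1},$$

where $(g_j)$ is dense in the unit ball of $C(\overline\Omega)$.

Put $\Phi(v,w)=-S(wG(v))$. The map $G$ is bounded near the compact set $\{v_s\}$, so there $\Phi$ takes values in a compact set. If $v_j\to v$ and $w_j\to w$, then $w_jG(v_j)\to wG(v)$ weakly in $Y$. Since $S$ is compact, $\Phi$ is continuous. Lemma 2 now supplies $\delta$ and $\gamma$.

*Step 2: replacing the weights by regions.* We use the bang-bang construction familiar from control theory. Partition $\Omega$, up to a null set, into its intersections $Q$ with small open cubes. On each $Q$ define

$$m_Q(s)=\int_Qw_s,\qquad \nu(x)=|\{x'\in Q:x'_1<x_1\}|,\qquad \psi(x)=\min\{s:m_Q(s)\ge\nu(x)\}.$$

The function $m_Q$ is continuous and nondecreasing, and runs from $0$ to $|Q|$. The function $\nu$ is uniformly distributed on $[0,|Q|]$. Hence

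$$|Q\cap\{\psi\le s\}|=m_Q(s).$$

It follows that the level sets of $\psi$ are null, and that $\mathbf 1_{\{\psi<s\}}$ and $w_s$ have the same integral over each $Q$. Each $g_j$ is uniformly continuous, so for small enough cubes

$$\operatorname{dist}(\mathbf 1_{\{\psi<s\}},w_s)<\gamma/3\qquad(0\le s\le1).$$

If the path already has the form $\mathbf 1_{\{\psi<s\}}$, we keep that $\psi$. Its level sets are null, because the path is continuous in $L^1$ and $w_1=1$.

*Step 3: choosing $H$.* Take $H=e^{-K\psi}$ and $\sigma(q)=\min\{s(q),1\}$. By (6),

$$\|\varepsilon(q)-\mathbf 1_{\{\psi<\sigma(q)\}}\|_{L^1}\le2\max_{0\le s\le1}\int_\Omega e^{-K|\psi-s|}\,dx.$$

The level sets are null, so the right side tends to $0$ as $K\to\infty$, by Dini's theorem. Fix any $K$ for which it is less than $\gamma/3$.

If $0<\widetilde H\le1$ is another auxiliary function, the bounds in the proof of Lemma 1 give

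$$|\widetilde\varepsilon-\varepsilon|=\frac{|q(1-q)(\widetilde a-a)|}{|\widetilde D D|}\le2e^K|\widetilde H-H|.$$

We can choose a polynomial $\widetilde H$ with $e^{-K}/2\le\widetilde H\le1$ on $\overline\Omega$ that makes this less than $\gamma/3$ in $L^1$. With either auxiliary function,

$$\operatorname{dist}(\varepsilon(q),w_{\sigma(q)})<\gamma\qquad(|q|\le1,\ -1\le h<0).$$

*Step 4: convergence.* Fix $h$. For each $|q|\le1$, Lemma 2 gives a solution $v(q)$ of (5) with $w=\varepsilon(q)$. It is nondegenerate, lies within $\delta/2$ of $v_{\sigma(q)}$, and is the only solution within $\delta$. In particular $v(0)=0$ and $v(1)=v_1$.

Since $a$ is bounded below, $q\mapsto\varepsilon(q)\in L^\infty$ is holomorphic near the closed unit disc. At each $|q_0|\le1$, the implicit function theorem gives a holomorphic solution $V(q,y)$ of

$$V+S\big(\varepsilon(q)(G(V)-y)\big)=0 \tag{7}$$

near $(q_0,0)$, with $V(q_0,0)=v(q_0)$. By the continuity of $\sigma$ and uniqueness, $V(q,0)=v(q)$ at nearby points of the closed disc. The local solutions therefore agree on overlaps.

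Finitely many of them give a bounded holomorphic $V$ on $\{|q|<R\}\times\{\|y\|<\delta'\}$, with $R>1$. Its Taylor coefficients in $q$ are the homotopy terms for $N=y$. Cauchy's estimate proves (c) and the last assertion of the theorem.

**(a) implies (b).** The terms $u_m(y)$ are continuous polynomials in $y$. By uniform convergence, $V(q,y)=\sum_{m\ge1}u_m(y)q^m$ is holomorphic for $|q|<1$ and $y$ in a ball. By Abel's test, the series converges uniformly for $0\le q\le1$ and $y$ in that ball. So $V$ is continuous on this set and holomorphic in $y$.

For real $y$, equation (7) holds for small $q$. It extends to $0\le q<1$ by analyticity, and to $q=1$ by continuity.

Set $w_s=\varepsilon(s)$ and $v_s=V(s,0)$. The weights increase continuously from $0$ to $1$, so only nondegeneracy remains. Put $A_s=I+Sw_sG'(v_s)$. Differentiating (7) with respect to $y$ gives

$$A_sV_y(s,0)y=S(w_sy).$$

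For $s>0$ the weight $w_s$ is bounded below, so the range of $A_s$ contains $S(Y)$. The identity $z=A_sz-S(w_sG'(v_s)z)$ then shows that $A_s$ is onto. By the Fredholm alternative it is injective. Finally, $A_0=I$. ∎

Condition (b) concerns only real solutions, and it can be verified for large classes of problems.

**Corollary.** *Assume (A2), with $p$ large. In each case below, the homotopy series converges stably and geometrically to the solution. This holds for every $h\in[-1,0)$ and every sufficiently regular guess $u_0$ satisfying the side conditions.*

*(i) Initial value problems. Let $N(u)=Lu+g$. Either $L$ is $d^k/dt^k$ plus lower-order terms with continuous coefficients and $g=g(t,u,\dots,u^{(k-1)})$, or $L=\partial_t-\Delta$ on a bounded smooth domain with Dirichlet conditions and $g=g(x,t,u,\nabla_xu)$. If the solution exists on $[0,T]$, take $H=e^{-Kt}$ with any sufficiently large $K$.*

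*(ii) Monotone elliptic problems. Let $L=-\Delta$ and $N(u)=-\Delta u+g(x,u)$ with $g_u\ge0$. Impose Dirichlet conditions on a bounded smooth domain in $\{x_1>0\}$. Take $H=e^{-Kx_1}$ with any sufficiently large $K$.*

*Proof.* Let $X$ carry the supremum norm of $v$ and of the derivatives that occur in $g$. Then (A1) follows from linear $L^p$ theory and the compact Sobolev embeddings.

(i) Put $w_s=\mathbf 1_{\{t<sT\}}$ and $v_s=-S(w_sG(u-u_0))$. This family is continuous. By causality, $v_s=u-u_0$ for $t\le sT$, so $v_s$ solves (5). The linearized equation is a homogeneous linear initial value problem with bounded coefficients, and it has only the zero solution. Theorem 2 applies with $\psi=t/T$.

(ii) For $0\le w\le1$, a solution of (5) satisfies $-\Delta v+cv=-wG(0)$ with a bounded $c\ge0$. The maximum principle gives $|v|\le S|G(0)|$, and also uniqueness and nondegeneracy. The bound holds for all weights $\theta w$ with $0\le\theta\le1$, so a solution exists by the Leray–Schauder theorem. Compactness of $S$ and uniqueness give continuous dependence on $w$. Theorem 2 applies with $\psi=x_1/\sup_\Omega x_1$. ∎

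**Remark.** Taking $w_s\equiv s$ shows that whenever ordinary real homotopy continuation reaches $u$ through nondegenerate solutions, some polynomial $H$ makes the series converge.

The necessity in Theorem 2 is also a real restriction. Let $L=-\Delta$ and $N(u)=-\Delta u+g(x,u)$, with Dirichlet conditions. Along a monotone path, the first eigenvalue of $-\Delta+w_sg_u(x,u_0+v_s)$ is continuous, starts positive and never vanishes. So no $u_0$, $h$ and $H$ as in (a) give stable convergence to a linearly unstable solution.

## 4. On the homotopy series for the Blasius equation

The Blasius problem is

$$f'''+\tfrac12ff''=0,\qquad f(0)=f'(0)=0,\quad f'(\infty)=1.$$

The generalized Taylor series discussed in [3] needs $f''(0)$ as an input. Liao [14] avoided this by choosing

$$L=\frac{d^3}{d\eta^3}+\beta\frac{d^2}{d\eta^2},\qquad u_0=\eta-\frac{1-e^{-\beta\eta}}\beta,$$

with $u_m(0)=u_m'(0)=u_m'(\infty)=0$ for $m\ge1$. The evidence for convergence in [9,14] is numerical and concerns $H=1$. We keep $L$ and $u_0$ and change $H$. Theorem 2 does not apply directly, since the domain is unbounded, but both lemmas do.

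**Theorem 3.** *Let $\beta\ge1/3$. There is $K_0$ such that, for $H=e^{-K\eta}$ with $K\ge K_0$, every $h\in[-1,0)$ and every $j$,*

$$\sup_{\eta\ge0}\Big|f^{(k)}(\eta)-\sum_{m=0}^Mu_m^{(k)}(\eta)\Big|=O(M^{-j}),\qquad k=1,2.$$

*In particular, the series converges to the skin friction $f''(0)$.*

*Proof.* Since $Lu_0=0$, equation (3) is the case $w=\varepsilon(q)$ of

$$\varphi'''+\big(\beta(1-w)+\tfrac12w\varphi\big)\varphi''=0,\qquad \varphi(0)=\varphi'(0)=0,\quad\varphi'(\infty)=1. \tag{8}$$

*Step 1: the real path.* Let $B$ solve the Blasius equation with $B(0)=B'(0)=0$ and $B''(0)=1$. It is classical [15] that $B$ exists on $[0,\infty)$, that $B''$ is positive and decreases to zero at a Gaussian rate, and that $0<B'(\infty)<\infty$.

Take $w=\chi_s:=\mathbf 1_{\{\eta<s\}}$ with $0\le s\le\infty$. For $\alpha>0$, let $\varphi=\alpha B(\alpha\eta)$ on $[0,s]$, and continue it as a $C^2$ solution of $\varphi'''+\beta\varphi''=0$. Then

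$$J_s(\alpha):=\varphi'(\infty)=\varphi'(s)+\varphi''(s)/\beta,\qquad J_\infty(\alpha)=\alpha^2B'(\infty).$$

This function is jointly continuous in $(s,\alpha)$. It tends to $0$ as $\alpha\to0$ and to $\infty$ as $\alpha\to\infty$.

We claim that $\partial_\alpha J_s>0$ whenever $J_s=1$. This is clear for $s=0$ and $s=\infty$. Otherwise put $\lambda=\varphi(s)$. Since $\varphi'\le1$, we have $\lambda\le s$. Since $\varphi''$ decreases, $\varphi(\eta)\ge\lambda\eta^2/s^2$ on $[0,s]$. Hence

$$\frac{\varphi'(s)}{\varphi''(s)}=\int_0^s\exp\Big(\frac12\int_\eta^s\varphi\Big)d\eta\ge\int_0^s\Big(1+\frac{\lambda(s^3-\eta^3)}{6s^2}\Big)d\eta=s+\frac{\lambda s^2}8.$$

On $[0,s]$ we have $\alpha\partial_\alpha\varphi=\varphi+\eta\varphi'$. Using $\lambda\le s$ and $\beta\ge1/3$, we obtain

$$\frac{\alpha\,\partial_\alpha J_s}{\varphi''(s)}=\frac{2\varphi'(s)}{\varphi''(s)}+s+\frac{3-s\lambda/2}\beta\ge s\Big(3+\frac{\lambda^2}4-\frac{3\lambda}2\Big)+\frac3\beta>0.$$

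So $J_s=1$ has a unique root, which depends continuously on $s\in[0,\infty]$.

Let $\varphi_s$ be the corresponding solution of (8), and put $z_s=\varphi_s'$. The functions $\varphi_s''$ are nonnegative, have integral $1$, and are pointwise continuous in $s$. By Scheffé's lemma they are continuous in $L^1$. Thus $z_s$ is a continuous path in $X=C([0,\infty])$, and $z_\infty=f'$.

*Step 2: a compact fixed point problem.* Let $\mathcal W$ consist of the complex weights with $|w|\le1$ such that

$$|w-\chi_\sigma|\le2e^{-|\eta-\sigma|}\quad\text{for some }\sigma\in[0,\infty].$$

Give it the metric $\int_0^\infty|w-w'|e^{-\eta}d\eta$. Following Weyl's integral formulation [15], put $\varphi=\int_0^\eta z$ and

$$E(\eta)=\exp\Big(-\int_0^\eta\big(\beta(1-w)+\tfrac12w\varphi\big)\Big),\qquad \Phi(z,w)(\eta)=\frac{\int_0^\eta E}{\int_0^\infty E}.$$

Fixed points of $\Phi(\cdot,w)$ solve (8), and $\Phi(z_s,\chi_s)=z_s$.

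Let $b=\min_sz_s(1)\in(0,1]$, and suppose that $\|z-z_s\|\le b/2$ for some $s$. Then

$$\operatorname{Re}\varphi\ge b\eta/2-b,\qquad|\varphi|\le2\eta.$$

Put $\mu=\min\{\eta,\sigma\}$. Replacing $w$ by $\chi_\sigma$ changes the integral in $E$ by at most

$$\int_0^\eta2e^{-|x-\sigma|}(\beta+x)\,dx\le4(\beta+\mu)+2.$$

With $\chi_\sigma$, the real part of that integral is at least $\beta(\eta-\mu)+b\mu^2/8-b\mu/2$. Consequently

$$|E(\eta)|\le C\exp(-\beta\eta-b\mu^2/16), \tag{9}$$

where $C$ depends only on $\beta$.

By dominated convergence, $E\in L^1$ is continuous in $(z,w)$ and holomorphic in $z$. Its integral is positive on the path $(z_s,\chi_s)$, so it is bounded away from zero on a neighbourhood of the path. On that neighbourhood, $\Phi$ is continuous and holomorphic in $z$. Its values vanish at $0$ and have derivatives bounded by a fixed multiple of $e^{-\beta\eta}$. They therefore lie in a compact subset of $X$.

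If $\zeta=\Phi_z(z_s,\chi_s)\zeta$, then $y=\int_0^\eta\zeta$ solves the linearization of the differential equation (8), with $y(0)=y'(0)=y'(\infty)=0$. The first two conditions make $y$ a multiple of $\partial_\alpha\varphi$. The third condition and $\partial_\alpha J_s>0$ give $y=0$. Thus Lemma 2 applies and supplies $\delta,\gamma$.

*Step 3: the complex disc.* Let $K\ge1$ and $4/K<\gamma$. By Lemma 1 with $\psi=\eta$, the weight $\varepsilon(q)$ belongs to $\mathcal W$ with $\sigma=s(q)$, and

$$\operatorname{dist}(\varepsilon(q),\chi_{s(q)})\le4/K.$$

For every $|q|\le1$ we obtain a fixed point $z(q)$ within $\delta/2$ of $z_{s(q)}$, unique within $\delta$, at which $(I-\Phi_z)^{-1}$ is uniformly bounded.

By (9), $\Phi(z,\varepsilon(q))$ is holomorphic in $(z,q)$ for $|q|<1$. The implicit function theorem and uniqueness show that $z(q)$ is holomorphic there. Compactness and uniqueness give $z(q)\to f'$ as $q\to1$.

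The Taylor coefficients of $\int_0^\eta z(q)$ satisfy the linear problems that define the $u_m$. These problems have unique solutions, because $\ker L$ is spanned by $1,\eta,e^{-\beta\eta}$. Hence

$$z(q)=\sum_{m\ge0} u_m'q^m,\qquad |q|<1.$$

*Step 4: smoothness up to the boundary.* With $D=1-q(1-a)$ and $i\ge1$,

$$|\partial_q^i\varepsilon|=\frac{i!\,a(1-a)^{i-1}}{|D|^{i+1}}\le\frac{i!}{|D|^i}.$$

We know that $|D|\ge a=|h|e^{-K\eta}$. Also

$$|D|\ge\tfrac12|1-q|\ge\tfrac14|h|e^{-Ks(q)},$$

as one sees by treating $|q|\ge1/2$ and $|q|\le1/2$ separately. So $|\partial_q^i\varepsilon|\le C_ie^{iK\mu}$, where $\mu=\min\{\eta,s(q)\}$. For fixed $z$ with $\|z-z_{s(q)}\|\le\delta$, it follows from (9) that

$$|\partial_q^iE|\le C_i(1+\eta)^{2i}\exp\big(iK\mu-\beta\eta-b\mu^2/16\big)\le C_i'e^{-\beta\eta/2},$$

uniformly in $|q|<1$.

Cauchy's estimates in $z$ now bound all mixed derivatives of $E$ and of $\Phi(z,\varepsilon(q))$ at $z=z(q)$. Differentiating $z(q)=\Phi(z(q),\varepsilon(q))$ a total of $i$ times expresses $(I-\Phi_z)z^{(i)}(q)$ through these derivatives and lower derivatives of $z$. By induction, every derivative of $z(q)$ is bounded on the open disc.

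The same then holds for $\varphi''=E/\int_0^\infty E$, uniformly in $\eta$, and $\varphi''\to f''$ pointwise as $q\to1$. Cauchy's estimate for the $i$-th derivative in $q$ gives

$$\|u_m'\|_\infty+\|u_m''\|_\infty=O(m^{-i})\quad\text{for every }i.$$

Letting $q\to1$ identifies the two sums as $f'$ and $f''$. Summing the tails completes the proof. ∎

## 5. Conclusion

A shift of the expansion point describes the generalized Taylor series only for simple fractions. In general, $h$ and $H$ define a weight that switches the nonlinearity on. For $H=e^{-K\psi}$ with large $K$, it does so across a thin front. The function $\psi$ decides the order in which the domain is swept, and $h$ displaces the front by $K^{-1}\log|h|$. For semilinear problems, the method can be made to converge stably exactly when a monotone real continuation succeeds.

The results have limits. They do not cover general quasilinear equations. The thresholds for $K$ in Sections 3 and 4 are not explicit, and Theorem 3 makes no claim about $H=1$. Convergence may also be slow: by Theorem 1, the best factor for a strip is approximately $1-2e^{-\pi T/(2d)}$ on long intervals.
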